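\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\hat{\mathcal{B}}}
\newcommand{\an}{\hat{a}}
\newcommand{\ad}{\hat{a}^\dagger}
\newcommand{\hE}{\hat{E}}
\newcommand{\hR}{\hat{R}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

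\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
{\bf\Large Second quantization without the symmetrization postulate}\\[3pt]
{\bf\large A classification of creation and annihilation operators, and a
locality gap for exotic statistics}
\par\bigskip

\begin{quotation}
\small\noindent
Tasaki's note \cite{Tasaki} derives the canonical (anti)commutation relations
from wave functions that are assumed to be symmetric or antisymmetric. Here no
exchange symmetry is assumed. We let the creation operators have $d$ components,
require that the usual bilinear expression for a one-body operator acts on each
particle separately, and find all Fock spaces with this property. Each is a
space of wave functions with a matrix-valued exchange symmetry. For $d=1$ only
bosons and fermions occur. For larger $d$ the solutions include the unitary
$R$-paraparticles of Wang and Hazzard. They also realize, with mutually adjoint
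operators and a positive inner product, every ``transtatistics'' of Medina
S\'anchez and Daki\'c that has a unique vacuum.

We then prove a gap in the possible degree of locality. Either the partition
function is one that a unitary exchange matrix of range two produces, or the
range of the $N$-th exchange matrix is proportional to $N$ for infinitely many
$N$.\footnote{%
{\em For specialists:}\/ this extends the rationality theorem of Lechner, Pennig
and Wood \cite{LPW} from range two to range $cN$. Translation invariance is not
needed, and errors $o(1/N)$ in operator norm are allowed.}
The same argument shows that a transtatistics with an irrational parameter cannot
be realized by short-range Hermitian hopping of free particles on a spin lattice
of any dimension.
\end{quotation}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wave functions with internal indices}
\label{s:wf}

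\paragraph*{Bosons and fermions}
Let $\hs=L^2(\mathbb{R}^3)$, with the inner product antilinear in its first
argument. In \cite{Tasaki} an $N$-particle wave function is multiplied by a fixed
sign $\zeta=\pm1$ whenever two labels are exchanged. For $N\ge3$ this is a
postulate, supported by a heuristic continuity argument. From it the relations
\begin{equation}
\ad(g)\ad(f)=\zeta\,\ad(f)\ad(g),\qquad
\an(f)\ad(g)=\ip{f,g}+\zeta\,\ad(g)\an(f)
\label{e:ccr}
\end{equation}
are derived. They imply that the second quantization $\cB(o)$ of a
single-particle operator $o$, which is bilinear in $\ad$ and $\an$, satisfies
\begin{equation}
[\cB(o),\ad(f)]=\ad(of).
\label{e:Bad}
\end{equation}
This last identity says that $\cB(o)$ acts on each particle separately. We shall
take it as the starting point and derive everything else. We first describe the
wave functions that will come out.

\paragraph*{Exchange data}
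Fix an integer $d\ge1$, and let $K=\C^d$ with standard basis $e_1,\ldots,e_d$.
Let $S_N$ be the group of permutations of $\{1,\ldots,N\}$, and regard $S_{N-1}$
as the subgroup that fixes $N$. By {\em exchange data}\/ we mean subspaces
$W_N\subset K^{\otimes N}$, possibly zero, together with unitary representations
$\rho_N$ of $S_N$ on $W_N$, such that $W_0=\C$ and
\begin{equation}
W_N\subset W_{N-1}\otimes K,\qquad
\rho_N(\sigma)=\bigl(\rho_{N-1}(\sigma)\otimes1\bigr)\big|_{W_N}
\quad\text{for $\sigma\in S_{N-1}$}.
\label{e:data}
\end{equation}
We extend $\rho_N(\sigma)$ by zero on the orthogonal complement of $W_N$.

The data are called {\em full}\/ if $W_N=K^{\otimes N}$ for every $N$. Full data
are determined by the {\em exchange matrices}
\begin{equation}
R_N=\rho_N\bigl((N{-}1\;N)\bigr),\qquad N=2,3,\ldots,
\end{equation}
where $(u\;v)$ denotes a transposition. Note that $R_N$ may act on all $N$
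factors of $K^{\otimes N}$. Full data are called {\em constant}\/ if
$R_N=1\otimes R$ for a single matrix $R$ on $K\otimes K$. Constant data are the
same thing as unitary solutions of $R^2=1$ and the Yang--Baxter equation
$(R\otimes1)(1\otimes R)(R\otimes1)=(1\otimes R)(R\otimes1)(1\otimes R)$.

\paragraph*{$N$-particle wave functions}
Given exchange data, let $\cH_N$ be the space of square integrable $W_N$-valued
functions such that
\begin{equation}
\Phi(\br_1,\ldots,\br_N)=\rho_N(\sigma)\,
\Phi(\br_{\sigma(1)},\ldots,\br_{\sigma(N)})
\quad\text{for all $\sigma\in S_N$}.
\label{e:sym}
\end{equation}
Let $U(\sigma)$ be the unitary on $\hs^{\otimes N}$ that moves the $u$-th factor
to position $\sigma(u)$. The orthogonal projection of
$\hs^{\otimes N}\otimes K^{\otimes N}=(\hs\otimes K)^{\otimes N}$ onto $\cH_N$ is
\begin{equation}
P_N=\frac1{N!}\sum_{\sigma\in S_N}T(\sigma),\qquad
T(\sigma)=U(\sigma)\otimes\rho_N(\sigma).
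\end{equation}
By \eqref{e:data} we have $\cH_N\subset\cH_{N-1}\otimes\hs\otimes K$, and hence
$P_N=P_N(P_{N-1}\otimes1)$.

\paragraph*{Earlier work}
The idea of basing quantization on an identity like \eqref{e:Bad} goes back to
Wigner \cite{Wigner} and Green \cite{Green}; see also \cite{BB,Govorkov}. Fock
spaces built from a sequence of representations of $S_N$ and intertwiners between
them are due to Gu\c{t}\u{a} and Maassen \cite{GM}, and the construction in
section~\ref{s:ca} is of their type.

Wang and Hazzard \cite{WH1,WH2} postulate quadratic commutation relations whose
coefficients form a numerical matrix $R$ (see also \cite{LM}). They deduce
\eqref{e:Bad} and build spin models of the resulting $R$-paraparticles. Their
creation and annihilation operators are mutually adjoint when $R$ is unitary.
Medina S\'anchez and Daki\'c \cite{MD1} classify the partition functions that are
covariant under unitary changes of modes and factorize over modes. They call
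these {\em transtatistics}, and in \cite{MD2} they attach quadratic algebras with
numerical coefficients to them. However, the classification of Lechner, Pennig
and Wood \cite{LPW} shows that a unitary numerical $R$ yields only the
transtatistics whose parameters are integers. It is suggested in \cite{WH2} that
further axioms might reduce transtatistics to $R$-parastatistics.

\paragraph*{Aim of this paper}
We prove three results which, to our knowledge, are new.
\begin{enumerate}
\item The solutions of \eqref{e:Bad} correspond one-to-one to exchange data
(Theorem~\ref{t:class}). Neither a symmetry nor a quadratic commutation relation
is assumed. Two cluster conditions then single out exactly the unitary
$R$-paraparticles (Theorem~\ref{t:cluster}).
\item We determine all partition functions that occur (Theorem~\ref{t:mult}).
They include every transtatistics with a unique vacuum, even ones that no
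numerical $R$, unitary or not, can produce.
\item Irrational parameters force a range proportional to the size of the system,
both for exchange matrices (Theorem~\ref{t:range}) and for hopping operators on a
lattice (Theorem~\ref{t:lattice}). These bounds are optimal up to constant
factors.
\end{enumerate}
We use Schur--Weyl duality, the branching rules and the Frobenius formula without
proof; see \cite{FH}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Operators that add and remove a particle}
\label{s:ca}
In this section we fix exchange data and extend the derivation of \cite{Tasaki}
to them.

\paragraph*{Creation and annihilation operators}
For $f\in\hs$, $i=1,\ldots,d$ and $\Phi\in\cH_{N-1}$, we define\footnote{%
The new particle is put in the last slot, whereas \cite{Tasaki} uses the first.
For bosons and fermions the two conventions differ by a sign that depends only on
$N$.}
\begin{equation}
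\ad_i(f)\Phi=\sqrt N\,P_N(\Phi\otimes fe_i),
\label{e:cre}
\end{equation}
where $fe_i$ stands for $f\otimes e_i$. The adjoint maps $\cH_N$ to $\cH_{N-1}$
by
\begin{equation}
(\an_i(f)\Phi)_{i_1\ldots i_{N-1}}(\br_1,\ldots,\br_{N-1})
=\sqrt N\int d^3\bq\,f(\bq)^*\,
\Phi_{i_1\ldots i_{N-1}i}(\br_1,\ldots,\br_{N-1},\bq),
\label{e:ann}
\end{equation}
and annihilates the vacuum $\Omega=1\in\cH_0$. For
$\vf=f_1\otimes\cdots\otimes f_N$ and $\kappa\in K^{\otimes N}$ we write
\begin{equation}
\Gamma(\vf;\kappa)=\sum_{i_1,\ldots,i_N}\kappa_{i_1\ldots i_N}\,
\ad_{i_N}(f_N)\cdots\ad_{i_1}(f_1)\,\Omega.
\label{e:Gamma}
\end{equation}
This vector equals $\sqrt{N!}\,P_N(\vf\otimes\kappa)$. Such vectors therefore
span a dense subspace of $\cH_N$, and
\begin{equation}
\ip{\Gamma(\vf;\kappa),\Gamma(\vg;\kappa')}
=\sum_{\sigma\in S_N}\ip{\vf,U(\sigma)\vg}\,\ip{\kappa,\rho_N(\sigma)\kappa'}.
\label{e:gram}
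\end{equation}
For bosons and fermions this is the permanent or determinant of \cite{Tasaki}.

\paragraph*{One-body operators}
We put
\begin{equation}
\hE(f,g)=\sum_{i=1}^d\ad_i(f)\,\an_i(g),
\label{e:E}
\end{equation}
and define $\cB(o)$ for $o$ of finite rank by linear extension of
$\cB(|f\rangle\langle g|)=\hE(f,g)$. Let $o_u$ be the copy of $o$ acting on the
$u$-th particle. Since $T(\sigma)o_N=o_{\sigma(N)}T(\sigma)$, we find for
$\Phi\in\cH_N$ that
\begin{equation}
\cB(o)\Phi=NP_N\,o_N\Phi=(o_1+\cdots+o_N)\Phi.
\end{equation}
The sum $o_1+\cdots+o_N$ commutes with $P_N$. Applying it to \eqref{e:cre} gives
\begin{equation}
[\hE(f,g),\ad_i(h)]=\ip{g,h}\,\ad_i(f)
\quad\text{for all $f,g,h\in\hs$ and all $i$},
\label{e:Q}
\end{equation}
which is \eqref{e:Bad} for operators of rank one.

\paragraph*{Commutation relations}
Now let the data be full. We expand $R_{N+2}$ in its last two factors as
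\begin{equation}
R_{N+2}=\sum_{i,j,k,l}\hR^{kl}_{ij}\otimes
|e_k\rangle\langle e_i|\otimes|e_l\rangle\langle e_j|,
\end{equation}
where $\hR^{kl}_{ij}$ is a matrix on $K^{\otimes N}$. The transposition
$(N{+}1\;N{+}2)$ commutes with $S_N$, so this matrix commutes with $\rho_N$. It
therefore acts on $\cH_N$, through the indices only. Doing this for every $N$, we
obtain operators $\hR^{kl}_{ij}$ that commute with all $\cB(o)$.

\begin{theorem}\label{t:comm}
For full exchange data and any $f,g\in\hs$,
\begin{align}
\ad_j(g)\,\ad_i(f)&=\sum_{k,l}\ad_l(f)\,\ad_k(g)\,\hR^{kl}_{ij},
\label{e:cc}\\
\an_l(f)\,\ad_j(g)&=\delta_{l,j}\ip{f,g}
+\sum_{i,k}\ad_k(g)\,\hR^{kl}_{ij}\,\an_i(f).
\label{e:ac}
\end{align}
\end{theorem}

\begin{proof}
Let $\Phi\in\cH_N$. We have
\[
T\bigl((N{+}1\;N{+}2)\bigr)(\Phi\otimes fe_i\otimes ge_j)
=\sum_{k,l}\hR^{kl}_{ij}\Phi\otimes ge_k\otimes fe_l .
\]
Applying $P_{N+2}$ and using $P_{N+2}T(\sigma)=P_{N+2}$, we get \eqref{e:cc}.

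The relation \eqref{e:ac} is clear on $\cH_0$, so let $N\ge1$. With the
convention $(u\;u)=\id$, the decomposition of $S_N$ into cosets of $S_{N-1}$
gives
\begin{equation}
NP_N=\sum_{u=1}^NT\bigl((u\;N)\bigr)(P_{N-1}\otimes1).
\label{e:coset}
\end{equation}
We use this with $N+1$ in place of $N$. For $u\le N$ we write
$(u\;N{+}1)=(u\;N)(N\;N{+}1)(u\;N)$. The operator $T((u\;N))$ fixes $\Phi$ and
does not touch the last particle. Hence
\[
\an_l(f)\,\ad_j(g)\Phi=\delta_{l,j}\ip{f,g}\,\Phi
+\sum_{u=1}^NT\bigl((u\;N)\bigr)\Theta,
\]
where $\Theta$ is the partial inner product of
$T((N\;N{+}1))(\Phi\otimes ge_j)$ with $fe_l$ in the last slot. From
\eqref{e:ann} we read off
\[
\Theta=\frac1{\sqrt N}\sum_{i,k}\bigl(\hR^{kl}_{ij}\,\an_i(f)\Phi\bigr)
\otimes ge_k\ \in\ \cH_{N-1}\otimes\hs\otimes K .
\]
By \eqref{e:coset} the sum over $u$ equals $NP_N\Theta$, and by \eqref{e:cre}
this is the last term of \eqref{e:ac} applied to $\Phi$.
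\end{proof}

For constant data the $\hR^{kl}_{ij}$ are numbers, and we obtain the relations
that are postulated in \cite{WH1}. For $d=1$ they reduce to \eqref{e:ccr}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From the Fock space back to wave functions}
\label{s:class}

\paragraph*{The assumptions}
We now forget about wave functions. A {\em field system}\/ with $d$ components is
a complex vector space $\cD$ with a positive definite inner product, a unit
vector $\Omega\in\cD$, and operators $\ad_i(f),\an_i(f):\cD\to\cD$, such that
\begin{itemize}
\item[(F1)] $\ad_i(f)$ is linear in $f\in\hs$, and $\an_i(f)$ is its adjoint on
$\cD$;
\item[(F2)] $\an_i(f)\Omega=0$, and $\cD$ is spanned by the vectors
\eqref{e:Gamma} with $N=0,1,2,\ldots$;
\item[(F3)] the operators \eqref{e:E} satisfy \eqref{e:Q}.
\end{itemize}
Two field systems are {\em equivalent}\/ if a unitary map between them preserves
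$\Omega$ and intertwines the operators. Section~\ref{s:ca} produces a field
system from any exchange data, with $\cD$ the span of the vectors
\eqref{e:Gamma}.

\paragraph*{The classification}
Permutations do not appear in (F1)--(F3). Nevertheless these assumptions force
the symmetry \eqref{e:sym}.

\begin{theorem}\label{t:class}
Every field system is equivalent to the one constructed in section~\ref{s:ca}
from some exchange data, and these data are unique.
\end{theorem}

\begin{proof}
{\em Step 1: the form of the inner product.}
Let $L\subset\hs$ be a finite-dimensional subspace. Formula \eqref{e:Gamma}
defines a linear map $\Gamma^{(N)}:L^{\otimes N}\otimes K^{\otimes N}\to\cD$.
From \eqref{e:Q} and $\cB(o)\Omega=0$ we get
\begin{equation}
\cB(o)\,\Gamma^{(N)}=\Gamma^{(N)}(o_1+\cdots+o_N)
\label{e:inter}
\end{equation}
for every operator $o$ on $L$. Since $\cB(o)^\dagger=\cB(o^\dagger)$, the map
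$\Gamma^{(M)\dagger}\Gamma^{(N)}$ intertwines $o_1+\cdots+o_N$ with
$o_1+\cdots+o_M$. Taking for $o$ the identity of $L$, we see that vectors
\eqref{e:Gamma} with different $N$ are orthogonal. For $M=N\le\dim L$,
Schur--Weyl duality gives
\[
\Gamma^{(N)\dagger}\Gamma^{(N)}=\sum_{\sigma\in S_N}U(\sigma)\otimes G_N(\sigma)
\]
with unique matrices $G_N(\sigma)$ on $K^{\otimes N}$. By uniqueness they do not
change when $L$ is enlarged, so they do not depend on $L$. Thus \eqref{e:gram}
holds with $G_N$ in place of $\rho_N$.

{\em Step 2: $G_N$ is a representation.}
Fix orthonormal $f_1,\ldots,f_N$. For $\pi\in S_N$ define
$\Gamma_\pi:K^{\otimes N}\to\cD$ by $\Gamma_\pi\kappa=\Gamma(U(\pi)\vf;\kappa)$.
Step 1 gives
\begin{equation}
\Gamma_\sigma^\dagger\,\Gamma_\pi=G_N(\sigma\pi^{-1}),
\label{e:GG}
\end{equation}
and in particular $G_N(\pi)^\dagger=G_N(\pi^{-1})$.

Let $\Phi=\Gamma_\pi\kappa$. By \eqref{e:inter}, $\hE(f_u,f_u)\Phi=\Phi$ for
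every $u$. The adjoint of \eqref{e:Q} shows that $\hE(f_u,f_u)$ commutes with
$\an_i(f_v)$ when $u\ne v$. We may therefore insert
$\hE(f_N,f_N),\ldots,\hE(f_1,f_1)$ one inside the other, which gives
\[
\Phi=\sum_{i_1,\ldots,i_N}\ad_{i_N}(f_N)\cdots\ad_{i_1}(f_1)\,
\an_{i_1}(f_1)\cdots\an_{i_N}(f_N)\,\Phi .
\]
By Step 1, $\an_{i_1}(f_1)\cdots\an_{i_N}(f_N)\Phi$ is orthogonal to all vectors
\eqref{e:Gamma} with at least one particle. It is thus a multiple of $\Omega$,
and the multiple is $(\Gamma_\id^\dagger\Phi)_{i_1\ldots i_N}$. We have shown
that
\begin{equation}
\Gamma_\pi=\Gamma_\id\Gamma_\id^\dagger\Gamma_\pi=\Gamma_\id\,G_N(\pi^{-1}).
\label{e:reorder}
\end{equation}
Multiplying by $\Gamma_\sigma^\dagger$, we obtain
$G_N(\sigma\pi^{-1})=G_N(\sigma)G_N(\pi^{-1})$. Hence $G_N(\id)$ is the
orthogonal projection onto a subspace $W_N$, and $G_N$ is a unitary
representation on $W_N$ that vanishes on $W_N^\perp$.

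{\em Step 3: compatibility.}
Let $\pi\in S_{N-1}$. Applying $\ad_i(f_N)$ to \eqref{e:reorder} for $N-1$
particles, we get $\Gamma_\pi=\Gamma_\id(G_{N-1}(\pi^{-1})\otimes1)$ for $N$
particles. We multiply by $\Gamma_\id^\dagger$ and take the adjoint, to find
\[
G_N(\pi)=\bigl(G_{N-1}(\pi)\otimes1\bigr)\,G_N(\id).
\]
The case $\pi=\id$ says that $W_N\subset W_{N-1}\otimes K$, and the general case
is the second condition in \eqref{e:data}. So $(W_N,G_N)$ are exchange data.

{\em Step 4: equivalence.}
The vectors \eqref{e:Gamma} have the same inner products in the given system and
in the system built from these data. Matching them defines a unitary map. It
intertwines the creation operators, and hence also their adjoints. The data are
unique because \eqref{e:GG} expresses them through inner products.
\end{proof}

\paragraph*{Cluster conditions}
We say that $\Phi\in\cD$ is {\em empty in $f$}\/ if $\an_i(f)\Phi=0$ for all $i$,
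or equivalently if $\hE(f,f)\Phi=0$. It is natural to ask that particles in other
modes do not affect the creation of one particle, or the exchange of two:
\begin{itemize}
\item[(C1)] If $\|f\|=1$ and $\Phi$ is empty in $f$, then
$\an_i(f)\ad_j(f)\Phi=\delta_{i,j}\Phi$.
\item[(C2)] If $f,g$ are orthonormal and $\Phi$ is empty in both, then
$\hat X\Phi=\ip{\Omega,\hat X\Omega}\,\Phi$ for each of the operators
$\hat X=\an_k(g)\an_l(f)\ad_j(g)\ad_i(f)$.
\end{itemize}

\begin{theorem}\label{t:cluster}
A field system satisfies {\rm(C1)} if and only if its exchange data are full. It
satisfies both {\rm(C1)} and {\rm(C2)} if and only if they are constant.
\end{theorem}

\begin{proof}
Using (C1) $N$ times in \eqref{e:GG} gives $G_N(\id)=1$, so the data are full.
Conversely, \eqref{e:ac} implies (C1).

Let the data be full, and take $f,g,\Phi,\hat X$ as in (C2). We apply
\eqref{e:ac} to the middle two factors of $\hat X$ and then use (C1) twice. This
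is allowed because the operators $\hR$ commute with $\hE(g,g)$. The result is
\begin{equation}
\hat X\Phi=\hR^{kl}_{ij}\,\Phi.
\label{e:amp}
\end{equation}
Thus constant data satisfy (C2). For the converse take
$\Phi=\Gamma(\vh;\kappa)$ with $h_1,\ldots,h_N,f,g$ orthonormal. The map
$\kappa\mapsto\Gamma(\vh;\kappa)$ is an isometry, and
$\hR^{kl}_{ij}\Gamma(\vh;\kappa)=\Gamma(\vh;\hR^{kl}_{ij}\kappa)$. So (C2) and
\eqref{e:amp} force $\hR^{kl}_{ij}$ to be the same number for every $N$.
\end{proof}

\paragraph*{The case of one component}
For $d=1$, each $W_N$ is $\C$ or zero. As long as it is nonzero, all
transpositions act by the same sign $\zeta$ as $(1\;2)$. A one-component field
system therefore describes bosons or fermions, possibly cut off above some total
particle number. Condition (C1) removes the cutoff. In this way the symmetry
postulated in \cite{Tasaki} and the relations \eqref{e:ccr} both become
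consequences.\footnote{%
This special case is close to older results on generalized quantization
\cite{BB,Govorkov}, and we claim no novelty for it.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partition functions}
\label{s:Z}

\paragraph*{All possible partition functions}
Take orthonormal modes $\xi_1,\ldots,\xi_M$, and let
$\hat n_s=\hE(\xi_s,\xi_s)$. Let $Z(x_1,\ldots,x_M)$ be the trace of
$\prod_sx_s^{\hat n_s}$ over the states created in these modes, regarded as a
formal power series. With Boltzmann factors substituted for the $x_s$, it is the
grand partition function of the free Hamiltonian $\sum_s\epsilon_s\hat n_s$. The
formula for $P_N$ and the Frobenius formula give
\begin{equation}
Z=\sum_{N=0}^\infty\frac1{N!}\sum_{\sigma\in S_N}\Tr\rho_N(\sigma)
\prod_{c}\Bigl(\sum_sx_s^{|c|}\Bigr)
=\sum_\lambda m_\lambda\,s_\lambda(x_1,\ldots,x_M).
\label{e:Z}
\end{equation}
Here $c$ runs over the cycles of $\sigma$, including fixed points, and $|c|$ is
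the length of $c$. The last sum is over Young diagrams, $s_\lambda$ is the Schur
polynomial, and $m_\lambda$ is the multiplicity in $W_{|\lambda|}$ of the
irreducible representation $[\lambda]$. We write $\lambda\nearrow\mu$ if $\mu$ is
obtained by adding one box to $\lambda$.

\begin{theorem}\label{t:mult}
Nonnegative integers $m_\lambda$ with $m_\emptyset=1$ arise from a field system
with $d$ components if and only if
\begin{equation}
\sum_{\mu:\,\lambda\nearrow\mu}m_\mu\le d\,m_\lambda
\quad\text{for all $\lambda$}.
\label{e:harm}
\end{equation}
The system satisfies {\rm(C1)} if and only if equality holds for all $\lambda$.
\end{theorem}

\begin{proof}
Let $|\lambda|=N-1$. By the branching rule, the left-hand side is the
multiplicity of $[\lambda]$ in the restriction of $W_N$ to $S_{N-1}$. The
right-hand side is its multiplicity in $W_{N-1}\otimes K$. So \eqref{e:data}
implies \eqref{e:harm}, with equality throughout exactly for full data.

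Conversely, assume \eqref{e:harm} and suppose that $W_{N-1}$ and $\rho_{N-1}$
have been constructed. The same count shows that there is an isometry from
$\bigoplus_{|\mu|=N}[\mu]\otimes\C^{m_\mu}$ into $W_{N-1}\otimes K$ that commutes
with $S_{N-1}$. Let $W_N$ be its range, and transport the representation of $S_N$
to $W_N$.\footnote{%
This is the standard inductive construction of embeddings from a Bratteli diagram
\cite{Bratteli}.}
\end{proof}

\paragraph*{Transtatistics}
Let $z(t)=\exp(\sum_{k\ge1}p_kt^k/k)$. Comparing coefficients of products of
power sums in \eqref{e:Z}, we see that
\begin{equation}
Z=\prod_{s=1}^Mz(x_s)\ \text{ for all $M$}
\quad\Longleftrightarrow\quad
\Tr\rho_N(\sigma)=\prod_cp_{|c|}\ \text{ for all $N$ and $\sigma$}.
\label{e:fact}
\end{equation}
Let $\cT_d$ be the set of rational functions
\begin{equation}
z(t)=\frac{\prod_j(1+\beta_jt)}{\prod_i(1-\alpha_it)},\qquad
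\alpha_i>0,\quad\beta_j>0,\quad\sum_i\alpha_i+\sum_j\beta_j=d,
\label{e:z}
\end{equation}
whose numerator and denominator are polynomials with integer coefficients. These
are the transtatistics with a unique vacuum. For them
$p_k=\sum_i\alpha_i^k-\sum_j(-\beta_j)^k$. We use the following known result
\cite[Theorem~1]{MD1}; see also \cite{Davydov}.\footnote{%
It follows from three classical theorems. By the theorem of Edrei and Thoma
\cite{Thoma}, nonnegativity means that $z$ is a possibly infinite product of the
form in \eqref{e:z} times $\ee^{\gamma t}$. By Borel's theorem, a meromorphic
function on $\C$ with integer Taylor coefficients is rational. By Fatou's lemma,
its numerator and denominator have integer coefficients.}
\begin{quote}
{\em Partition theorem.} For a power series $z(t)=1+dt+\cdots$, the Schur
coefficients of $\prod_{s=1}^Mz(x_s)$ are nonnegative integers for all $M$ if and
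only if $z\in\cT_d$.
\end{quote}
We call $z$ {\em integral}\/ if all $\alpha_i$ and $\beta_j$ are integers. These
parameters are always algebraic integers, so otherwise one of them is irrational.
The set $\cT_d$ is finite. Indeed, $\prod_i\alpha_i$ is a positive integer, so
the mean of the $\alpha_i$ is at least one and there are at most $d$ of them. The
same holds for the $\beta_j$, and hence the coefficients in \eqref{e:z} are
bounded.

\begin{corollary}\label{c:trans}
For every $z\in\cT_d$ there is a field system with $d$ components that satisfies
{\rm(C1)}, obeys \eqref{e:cc} and \eqref{e:ac}, and has $Z=\prod_sz(x_s)$.
\end{corollary}

\begin{proof}
Let $m_\lambda$ be the Schur coefficients of $\prod_sz(x_s)$. Add a variable
$x_0$, and compare the terms linear in $x_0$, using $z(x_0)=1+dx_0+\cdots$ and
\[
s_\mu(x_0,x)=s_\mu(x)+x_0\sum_{\lambda:\,\lambda\nearrow\mu}s_\lambda(x)
+O(x_0^2).
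\]
This gives equality in \eqref{e:harm}, so Theorems~\ref{t:mult}
and~\ref{t:comm} apply.
\end{proof}

Condition (C1) also admits partition functions that do not factorize. For
example, let $y=4\sin^2\theta$ and average $\prod_s(1-4x_s+yx_s^2)^{-1}$ over
$\theta\in[0,2\pi]$. Before averaging, the Schur coefficients are nonnegative,
are integer polynomials in $y$, and satisfy \eqref{e:harm} with equality for
$d=4$. The average of $y^k$ is the integer $\binom{2k}{k}$, so
Theorem~\ref{t:mult} applies. The right-hand condition in \eqref{e:fact} fails,
since $p_2=16-2y$ has nonzero variance.

\paragraph*{Why the coefficients must be operators}
Constant data produce precisely the integral $z$ \cite[Theorems~1 and~3]{LPW}. A
non-unitary numerical $R$ can produce some others, such as $1+dt+t^2$ with
$d\ge3$ \cite{Gurevich,WH1}. But it cannot produce all of them. The next
statement is a special case of the duality found by Gurevich \cite{Gurevich}, and
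we include a short proof.

\begin{proposition}\label{p:nonunitary}
Let $R$ be a solution of $R^2=1$ and the Yang--Baxter equation, not necessarily
unitary. Let $h_N$ be the dimension of the space of $S_N$-invariant vectors in
$K^{\otimes N}$, so that $\sum_Nh_Nt^N$ is the single-mode partition function. If
$h_3=1$ and $h_4=0$, then $h_2\le d$.
\end{proposition}

\begin{proof}
Let $Q_I$ be the average on $K^{\otimes5}$ of the permutations of the labels in
$I$. Put $Q=Q_{123}$, and let $S$ represent $(3\;4)$. From
$0=Q_{1234}=\frac14Q(1+3S)Q$ we get $QSQ=-\frac13Q$. Since
$Q_{345}=\frac13Q_{45}(1+2S)Q_{45}$, it follows that
$QQ_{345}Q=\frac19QQ_{45}$, which has rank $h_3h_2=h_2$.

On the other hand, $Q$ acts on $K^{\otimes3}$ as $\kappa\mapsto\varphi(\kappa)\,w$
for a vector $w$ and a linear functional $\varphi$. For $v\in K^{\otimes2}$, the
vector $Q_{345}(w\otimes v)$ is a linear function of the functional
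$\varphi(\,\cdot\otimes v)$ on $K$. Hence $Q_{345}Q$ has rank at most $d$.
\end{proof}

The polynomial $z=1+5t+6t^2+t^3$ belongs to $\cT_5$, with
$\beta_j=4\cos^2(j\pi/7)$ for $j=1,2,3$. It is realized by
Corollary~\ref{c:trans}, but by no numerical $R$.\footnote{%
Theorem~2 of \cite{MD2} states that every transtatistics is the single-mode
Hilbert series of a quadratic algebra with an ordered basis. We do not use that
statement. The present example shows that such an algebra cannot always be the
one defined by an involutive solution of the Yang--Baxter equation.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locality and lattice Hamiltonians}
\label{s:loc}
The matrices $R_N$ obtained in section~\ref{s:Z} may act on all $N$ indices,
while constant data act on two. One might hope to realize a non-integral $z$ with
range three, or with a slowly growing range. We show that this is
impossible.\footnote{%
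For braid group representations coming from fusion categories, the analogous
link between locality and integrality is studied at bounded range in
\cite{RW,GHR,Galindo}.}

\paragraph*{Two lemmas}
Let $\tau$ be the normalized trace on a finite-dimensional Hilbert space. For an
even integer $p\ge2$ let $\|X\|_p=\tau(|X|^p)^{1/p}$. This is a unitarily
invariant norm, bounded by the operator norm $\|X\|$. For Hermitian $X$, let
$F_X(t)$ be the fraction of its eigenvalues that exceed $t$.

\begin{lemma}\label{l:count}
For Hermitian $X,Y$ and $\delta>0$ we have
$F_X(t+\delta)\le F_Y(t)+(\|X-Y\|_p/\delta)^p$.
\end{lemma}

\begin{proof}
The spectral subspaces $\{X>t+\delta\}$ and $\{Y\le t\}$ intersect in a subspace
of relative dimension at least $F_X(t+\delta)-F_Y(t)$. Every unit vector in it
has $\ip{v,(X-Y)v}>\delta$. By the min--max principle,
$F_X(t+\delta)-F_Y(t)\le F_{X-Y}(\delta)\le\|X-Y\|_p^p/\delta^p$.
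\end{proof}

Given a unitary representation $\rho$ of the permutations of $\{-n,\ldots,n\}$,
we define the Hermitian operators
\begin{equation}
X_\pm=\frac1n\sum_{u=1}^n\rho\bigl((0\;{\pm u})\bigr).
\label{e:X}
\end{equation}
They exchange the middle particle with a random particle on its right or on its
left.\footnote{%
These are normalized Jucys--Murphy elements. The fact that their limiting
spectrum displays the parameters $\alpha_i,\beta_j$ is due to Olshanski and
Okounkov; see \cite{Okounkov}. The limiting operator is also the main tool of
\cite{LPW}, where it is identified with a partial trace of $R$. We replace that
identification by a comparison of the two sides in a norm $\|\cdot\|_p$ with $p$
of order $n$.}

\begin{lemma}\label{l:moment}
For every even $p\ge2$ we have $\|X_+-X_-\|_p\le2\sqrt{p/n}$.
\end{lemma}

\begin{proof}
Let $D_u=\rho((0\;u))-\rho((0\;{-u}))$, so that $\|D_u\|\le2$ and
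\[
\|X_+-X_-\|_p^p=n^{-p}\sum_{u_1,\ldots,u_p=1}^n\tau(D_{u_1}\cdots D_{u_p}).
\]
Conjugation by $\rho((u\;{-u}))$ changes the sign of $D_u$ and fixes $D_v$ for
$v\ne u$. A term therefore vanishes unless every index occurs an even number of
times. There are at most $(p-1)!!\,n^{p/2}\le(pn)^{p/2}$ such terms, and each has
modulus at most $2^p$.
\end{proof}

\paragraph*{The size of a bottleneck}
For $z\in\cT_d$ let $\chi_z(\sigma)=\prod_c(p_{|c|}/d^{|c|})$. By \eqref{e:fact}
this is the normalized character of the representations in
Corollary~\ref{c:trans}. Fixed points contribute a factor one, since $p_1=d$.

\begin{theorem}\label{t:neck}
Let $z\in\cT_d$ be non-integral. There are positive constants $\varepsilon_z$,
$b_z$ and $n_z$ with the following property. Let $n\ge n_z$, and let $\rho$ be a
unitary representation of the permutations of $\{-n,\ldots,n\}$ on a
finite-dimensional space $A\otimes B\otimes C$, with $\tau\circ\rho=\chi_z$.
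Suppose that $\|X_\pm-X'_\pm\|\le\varepsilon_z$, where $X'_-$ acts only on
$A\otimes B$ and $X'_+$ acts only on $B\otimes C$. Then
\begin{equation}
\dim B\ge\ee^{b_zn}.
\end{equation}
\end{theorem}

\begin{proof}
{\em Step 1: the limiting spectrum.}
Consider the probability measure
\[
\nu=\sum_i\frac{\alpha_i}d\,\delta_{\alpha_i/d}
+\sum_j\frac{\beta_j}d\,\delta_{-\beta_j/d},
\]
whose $k$-th moment is $p_{k+1}/d^{k+1}$. Let $X^{(m)}$ be the average of the
transpositions $(0\;1),\ldots,(0\;m)$ in a unitary representation with normalized
character $\chi_z$. Such representations exist for any number of labels by
Corollary~\ref{c:trans}. The moments of $X^{(m)}$, and hence its eigenvalue
distribution, depend only on $z$ and $m$. In particular $F_{X_+}=F_{X^{(n)}}$.

A product $(0\;u_1)\cdots(0\;u_k)$ with distinct $u_1,\ldots,u_k$ is a cycle of
length $k+1$. Therefore $\tau((X^{(m)})^k)\to p_{k+1}/d^{k+1}$ as $m\to\infty$.
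Since $\|X^{(m)}\|\le1$, it follows that $F_{X^{(m)}}(t)\to\nu((t,\infty))$
whenever $t$ is not an atom of $\nu$.

Some atom of $\nu$ has irrational weight, because $z$ is non-integral. Choose
$t_0$ slightly below the largest such atom, so that $w=\nu((t_0,\infty))$ is
irrational. Choose $\delta>0$ so that $[t_0-2\delta,t_0+2\delta]$ contains no
atom. The number $w$ is algebraic, say of degree $g$. By Liouville's inequality
there is $\gamma>0$ such that
\begin{equation}
|w-k/q|\ge\gamma\,q^{-g}\quad\text{for all integers $k$ and $q\ge1$}.
\label{e:Liouville}
\end{equation}

{\em Step 2: the spectrum at finite $n$.}
Set $\varepsilon_z=\delta/(6\ee)$. Let $p$ be the largest even integer not
exceeding $n\delta^2/(16\ee^2)$, with $n$ so large that $p\ge2$. Then
$2\sqrt{p/n}\le\delta/(2\ee)$.

The operator $X^{(Mn)}$ is the mean of $M$ averages over disjoint blocks of $n$
labels, the first of which is $X^{(n)}$. Lemma~\ref{l:moment}, applied to the
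first block and each of the others, gives
$\|X^{(n)}-X^{(Mn)}\|_p\le\delta/(2\ee)$. We use Lemma~\ref{l:count} in both
directions and let $M\to\infty$. This yields
\begin{equation}
F_{X_+}(t_0-\delta)\le w+\ee^{-p},\qquad
F_{X_+}(t_0+\delta)\ge w-\ee^{-p}.
\label{e:FX}
\end{equation}

{\em Step 3: an operator on $B$.}
Passing to Hermitian parts, we may assume that $X'_\pm$ are Hermitian. Let
$\mathbb{E}$ be the average of the conjugations by all unitaries of $A$. It does
not increase $\|\cdot\|_p$, and it fixes $X'_+$. The Hermitian operator
$Y=\mathbb{E}X'_-$ acts only on $B$. By Lemma~\ref{l:moment},
\[
\|Y-X_+\|_p\le\|\mathbb{E}(X'_--X'_+)\|_p+\varepsilon_z
\le\|X_--X_+\|_p+3\varepsilon_z\le\delta/\ee .
\]
Lemma~\ref{l:count} and \eqref{e:FX} now give $|F_Y(t_0)-w|\le2\ee^{-p}$. But
$F_Y(t_0)$ is an integer multiple of $1/\dim B$. From \eqref{e:Liouville} we
conclude that $(\dim B)^g\ge\gamma\,\ee^p/2$. The theorem follows with any
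positive $b_z<\delta^2/(16\ee^2g)$.
\end{proof}

\paragraph*{The range of the exchange matrices}
For full exchange data, let $\Delta_N(r)$ be the distance in operator norm from
$R_N$ to the set of matrices that act only on the last $r$ factors of
$K^{\otimes N}$.

\begin{theorem}\label{t:range}
For each $d$ there is a constant $c_d>0$ with the following property. If full
exchange data satisfy
\begin{equation}
\lim_{N\to\infty}N\,\Delta_N\bigl(\lceil c_dN\rceil\bigr)=0,
\label{e:quasi}
\end{equation}
then $Z=\prod_sz(x_s)$ with an integral $z\in\cT_d$.
\end{theorem}

\begin{proof}
Since $\cT_d$ is finite, we can choose $c=c_d\in(0,1/4]$ such that
$2c\log d<b_z$ for every non-integral $z\in\cT_d$. Let $R'_N$ be a matrix on the
last $\lceil cN\rceil$ factors that is closest to $R_N$. We regard matrices on
$K^{\otimes N}$ as acting on the first $N$ factors of any longer tensor product.

We first show that $Z$ factorizes. By \eqref{e:data},
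$\chi(\sigma)=\tau(\rho_N(\sigma))$ does not depend on $N$, and it is invariant
under conjugation. Let $\sigma$ and $\pi$ move disjoint sets of at most $k$
labels each. For any $M\ge k$ we can conjugate them together so that
$\sigma\in S_k$ and $\pi$ moves only $M+1,\ldots,M+k$. Then $\pi$ is represented
by a product of at most $k^2$ matrices $R_N$ with $M<N\le M+k$. Replacing them by
$R'_N$ causes an error that vanishes as $M\to\infty$. For large $M$ the new
product does not act on the first $k$ factors. The normalized trace is
multiplicative on disjoint factors, so $\chi(\sigma\pi)=\chi(\sigma)\chi(\pi)$.
By \eqref{e:fact} we have $Z=\prod_sz(x_s)$ with $p_1=d$, and the partition
theorem gives $z\in\cT_d$.

Suppose that $z$ is non-integral. We apply Theorem~\ref{t:neck} to $\rho_{2n+1}$,
with particle $n+1$ as the middle one. Let $r=\lceil c(2n+1)\rceil$. Let $A$
consist of the first $n+1-r$ factors, $B$ of the next $r$, and $C$ of the last
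$n$. Then $X_-$ acts only on $A\otimes B$, by \eqref{e:data}. Each transposition
in $X_+$ is a product
\[
R_v\cdots R_{n+3}\,R_{n+2}\,R_{n+3}\cdots R_v,\qquad n+2\le v\le2n+1,
\]
of fewer than $2n$ matrices, and the corresponding $R'_N$ act only on
$B\otimes C$. Let $X'_+$ be the result of substituting them, and let $\theta_n$
be the largest of the errors $\|R_N-R'_N\|$ involved. By \eqref{e:quasi},
$n\theta_n\to0$, and hence
\[
\|X_+-X'_+\|\le(1+\theta_n)^{2n}-1\to0 .
\]
Theorem~\ref{t:neck} gives $r\log d\ge b_zn$ for all large $n$. This contradicts
the choice of $c$.
\end{proof}

Every integral $z$ is realized with range two \cite{LPW}, and every other
$z\in\cT_d$ is realized with range $N$ by Corollary~\ref{c:trans}.
Theorem~\ref{t:range} says that no range between $2$ and $c_dN$ produces a new
partition function. Only the value of the constant $c_d$ can be improved in this
statement. We have not tried to optimize it, and we do not know whether the error
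rate $1/N$ in \eqref{e:quasi} is the best possible.

\paragraph*{Free particles on a spin lattice}
Finally we ask whether a transtatistics can emerge in a spin system. No creation
operators are assumed here. Let $\Lambda=\{1,\ldots,\ell\}^D$ with $D\ge1$. Each
site $x$ carries a copy of an orthogonal direct sum
$V=\bigoplus_{k\ge0}V^{(k)}$, and a number operator $\hat n_x$ that equals $k$ on
$V^{(k)}$. We assume that
\begin{equation}
\sum_{k\ge0}t^k\dim V^{(k)}=q\,z(t),\qquad z\in\cT_d,
\label{e:site}
\end{equation}
where the integer $q\ge1$ allows for auxiliary spins. A {\em free hopping
model}\/ is a family of operators $\hE_{xy}$ on $V^{\otimes\Lambda}$ such that
\begin{equation}
\hE_{xx}=\hat n_x,\qquad\hE_{xy}^\dagger=\hE_{yx},\qquad
[\hE_{xy},\hE_{x'y'}]=\delta_{y,x'}\hE_{xy'}-\delta_{x,y'}\hE_{x'y}.
\label{e:gl}
\end{equation}
These are the relations that allow a Hamiltonian $\sum_{x,y}h_{xy}\hE_{xy}$ to be
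solved by diagonalizing the single-particle matrix $h$. We say that the model has
{\em range $r$}\/ if, for all neighboring sites $x$ and $y$, the operator
$\hE_{xy}$ acts only on sites within distance $r$ of $\{x,y\}$. For $D=1$ and
unitary $R$, the spin chains of \cite{WH1} are such models with $r=0$.

\begin{theorem}\label{t:lattice}
Let $z\in\cT_d$ be non-integral. If $\ell^D\ge2n_z+2$, the range of any free
hopping model satisfies
\begin{equation}
2r+1\ge\frac{b_z}{2\log(qd)}\,(\ell-2).
\end{equation}
\end{theorem}

\begin{proof}
Let $M=\ell^D$. The subspace with $\sum_x\hat n_x=M$ is finite-dimensional. By
\eqref{e:gl} it carries a completely reducible representation of the Lie algebra
$\mathfrak{gl}_M$. By \eqref{e:site} its character is the part of degree $M$ in
$q^M\prod_xz(t_x)$. It is therefore isomorphic to $q^M$ copies of the space of
$M$ particles in $M$ modes $\xi_x$ of the field system in
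Corollary~\ref{c:trans}.

In that field system, the states with all $\hat n_x=1$ are the
$\Gamma(\vxi;\kappa)$ with $\kappa\in K^{\otimes M}$. For $x\ne y$, the
identities \eqref{e:inter} and \eqref{e:reorder} give
\[
\bigl(\hE(\xi_x,\xi_y)\hE(\xi_y,\xi_x)-1\bigr)\Gamma(\vxi;\kappa)
=\Gamma\bigl(U((x\;y))\vxi;\kappa\bigr)
=\Gamma\bigl(\vxi;\rho_M((x\;y))\kappa\bigr).
\]
So in the lattice model the operators $\hE_{xy}\hE_{yx}-1$, restricted to
$(V^{(1)})^{\otimes\Lambda}$, are the transpositions of a representation with
normalized character $\chi_z$. They are Hermitian, so this representation is
unitary.

Divide $\Lambda$ into layers according to the first coordinate. Take a
nearest-neighbor path that visits every site once and goes through the layers in
order. Let $n=\lfloor(M-1)/2\rfloor$, and label the first $2n+1$ sites of the
path by $-n,\ldots,n$. Let $B$ be the product of the spaces $V^{(1)}$ over the
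layers within distance $r$ of the layer of site $0$. Let $A$ and $C$ be the
products over the earlier and the later layers.

The operator $X_-$ is a polynomial in transpositions of consecutive sites among
$-n,\ldots,0$, so it acts only on $A\otimes B$. Likewise $X_+$ acts only on
$B\otimes C$. Since $\dim V^{(1)}=qd$, Theorem~\ref{t:neck} gives
\[
(2r+1)\,\ell^{D-1}\log(qd)\ge b_zn\ge b_z(\ell^D-2)/2,
\]
which implies the claim.
\end{proof}

The theorem applies in particular to $z=1+dt+t^2$ with $d\ge3$, which is
Example~4 of \cite{WH1}. That example has a nearest-neighbor spin chain, and an
inner product for which its observables are Hermitian. Theorem~\ref{t:lattice}
shows that on a long chain no such inner product is a product over sites. It also
shows that this cannot be repaired by a longer finite range, by auxiliary spins
as in \eqref{e:site}, or by passing to a higher dimension.

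\end{document}
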